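\documentclass[11pt,leqno,a4paper]{article}
\usepackage[top=2.6cm,bottom=2.6cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Lul}[1]{L^{#1}_{ul,\rho}}
\newcommand{\cLul}{\mathcal{L}^{1}_{ul,\rho}}

\begin{document}
\title{A short proof of existence and nonexistence of solutions\\
for the heat equation with a superlinear source term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fujishima and Ioku showed that local solvability of $\partial_tu=\Delta u+f(u)$ in $\RN$ is
governed by the integrability of $F(u_0)^{-r}$, where $F(s)=\int_s^\infty d\sigma/f(\sigma)$,
and that the threshold is $r=N/2$. We give a short proof of their theorems, including the
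convergence to the initial data and the estimates of the existence time, under weaker assumptions
on $f$. Both directions come from the equation satisfied by $F(u)$. Existence follows from
explicit supersolutions, each checked by one differentiation. Nonexistence follows from the
inequality $F(u(t))\le e^{t\Delta}F(u_0)-t$, which requires no convexity of $f$.
\end{abstract}

\section{Introduction}\label{sec:1}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u+f(u) & \mbox{in } \RN\times(0,T),\\[3pt]
u(x,0)=u_0(x)\ge0 & \mbox{in } \RN,
\end{array}
\right.
\end{equation}
where $N\ge1$ and $u_0$ is measurable and possibly unbounded. We always assume that
$f\in C^1([0,\infty))$ and
\begin{equation}\label{eq:f}
f(s)>0,\qquad f'(s)>0,\qquad F(s):=\int_s^\infty\frac{d\sigma}{f(\sigma)}<\infty
\qquad\mbox{for } s>0.
\end{equation}
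Then $F$ is a decreasing $C^2$ diffeomorphism of $(0,\infty)$ onto $(0,F(0))$, where
$F(0):=F(0+)\le\infty$. By a classical solution we mean a nonnegative function
$u\in C^{2,1}(\RN\times(0,T))$ satisfying the differential equation in \eqref{eq:P}, with no
restriction on its growth in $x$. The meaning of the initial condition is given in each statement.

For $f(u)=u^m$ with $m>1+2/N$, Weissler~\cite{W1} proved that \eqref{eq:P} is locally solvable
for all data in $L^q$ if $q\ge N(m-1)/2$, and that this fails if $1\le q<N(m-1)/2$. The threshold
is the exponent of the scale invariant norm. A general $f$ has no scaling, but the quasi scaling
of \cite{F} preserves $\int F(u_0)^{-N/2}dx$. Starting from this, Fujishima and Ioku~\cite{FI}
extended Weissler's classification to general nonlinearities. They transform \eqref{eq:P} into an
equation with a power or an exponential source, reduce the exponential to a power, and solve the
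power equation by contraction arguments in uniformly local spaces. For nonexistence they use
Weissler's iteration.

The most direct existence proof that we know is due to Miyamoto and Suzuki~\cite{MS}. It builds on
\cite{RS,IKS,GM}; see \cite{FHIL,T} for related later work. They insert a function of the form
$J^{-1}(C e^{t\Delta}J(u_0))$ into the Duhamel formula and obtain an abstract solvability
criterion, which involves an auxiliary exponent and monotone envelopes of two functions built
from $f$ and $J$. The criterion is then verified for $J=F^{-r}$, assuming that $f'F$ has a limit.
The later nonexistence results quoted in \cite{MS} and proved in \cite{FHIL} rest on Jensen's
inequality, and require $f$ to be convex at least near infinity.

The purpose of this paper is to show that these steps can be replaced by pointwise computations.
We use the notation of \cite{FI}. For $\rho>0$ and $1\le p<\infty$, let $\Lul{p}$ be the space
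of functions on $\RN$ with finite norm
\[
\|\varphi\|_{\Lul{p}}:=\sup_{x\in\RN}\|\varphi\|_{L^p(B_\rho(x))},
\]
and put $\Lul{\infty}:=L^\infty(\RN)$. The closure in $\Lul{1}$ of the bounded uniformly
continuous functions is denoted by $\cLul$, and $e^{t\Delta}$ is convolution with
$(4\pi t)^{-N/2}e^{-|x|^2/4t}$.

We begin with existence. The constant $A$ below necessarily satisfies $A\ge1$; see
Lemma~\ref{lem:growth}.

\begin{Theorem}\label{thm:ex}
Let $N\ge1$, $\rho>0$, and let $f$ satisfy \eqref{eq:f}. Suppose that, for some constants $A$ and
$s_1>0$,
\begin{equation}\label{eq:A}
f'(s)F(s)\le A\qquad\mbox{for } s\ge s_1.
\end{equation}
Let $u_0\ge0$ be measurable, and assume one of the following.
\begin{itemize}
\item[\rm(i)] {\rm(Subcritical case)} $r>N/2$, $r\ge A-1$ and $F(u_0)^{-r}\in\Lul{1}$.
\item[\rm(ii)] {\rm(Critical case)} $r=N/2>A-1$ and $F(u_0)^{-r}\in\cLul$.
\end{itemize}
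Put $p:=r/(A-1)$ if $A>1$, and $p:=\infty$ if $A=1$. Then, for some $T>0$, there is a classical
solution $u$ in $\RN\times(0,T)$ such that
\begin{equation}\label{eq:IC}
\lim_{t\to0}\|u(t)-e^{t\Delta}u_0\|_{\Lul{p}}=0.
\end{equation}
In case {\rm(i)} one can take
\begin{equation}\label{eq:T}
T=\min\Big\{\rho^2,\ (\gamma/M)^{\frac{1}{r-N/2}}\Big\},\qquad
M:=\max\Big\{\|F(u_0)^{-r}\|_{\Lul{1}},\ F(s_1)^{-r}\rho^N\Big\},
\end{equation}
where $\gamma\in(0,1]$ depends only on $N$ and $r$.
\end{Theorem}

\begin{Remark}\label{rem:ex}
Theorem~\ref{thm:ex} contains \cite[Theorem~1.1]{FI}, where $A$ is also required to be the limit
of $f'(s)F(s)$ as $s\to\infty$. The two estimates of the existence time stated there can be
written as
\[
(T\rho^{-2})^{\frac{\epsilon N}{2}}
+\gamma_\epsilon MT^{r-\frac N2}\Big((T\rho^{-2})^{\frac{\epsilon N}{2}}+1\Big)\ge\gamma .
\]
If $A>1$, then $\epsilon=1-1/A$ and $\gamma_\epsilon=1$. If $A=1$, then $\epsilon>0$ is any small
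number, and $\gamma_\epsilon\to\infty$ as $\epsilon\to0$. By \eqref{eq:T}, either $T=\rho^2$ or
$MT^{r-N/2}=\gamma$. Hence the inequality holds for all $\epsilon>0$ and all
$\gamma_\epsilon\ge1$, for instance for $\gamma_\epsilon=1/\epsilon$ with $\epsilon\le1$.
\end{Remark}

For nonexistence, one initial function serves for all $r<N/2$.

\begin{Theorem}[Nonexistence]\label{thm:non}
Let $N\ge1$, $\rho>0$, and let $f$ satisfy \eqref{eq:f}. Put
\[
u_0(x):=F^{-1}\Big(\min\Big\{\frac{|x|^2}{2N},\,F(1)\Big\}\Big),\qquad x\ne0.
\]
\begin{itemize}
\item[\rm(i)] We have $F(u_0)^{-r}\in\Lul{1}$ for all $r\in(0,N/2)$. For any $T>0$, there is no
classical solution such that $u(\tau_k)\to u_0$ a.e.\ along a sequence $\tau_k\to0$.
\item[\rm(ii)] If $\limsup_{s\to\infty}f'(s)F(s)<1+N/2$, then $u_0\in\Lul{1}$, and no classical
solution satisfies \eqref{eq:IC} for any $p\in[1,\infty]$.
\end{itemize}
\end{Theorem}

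\begin{Remark}\label{rem:non}
The two nonexistence theorems of \cite{FI} assume that $f'F$ has a limit $A<1+N/2$, and that for
large $s$ either $f'F\ge A$ or $f'F\le A=1$. For each $r\in(0,N/2)$ with $r\ge A-1$, they provide
data with $F(u_0)^{-r}\in\Lul{1}$ for which no classical solution satisfies \eqref{eq:IC}, with
$p$ as in Theorem~\ref{thm:ex}. Since $p\ge1$, both are special cases of Theorem~\ref{thm:non}.
\end{Remark}

Let us describe the idea. In terms of $y=F(u)$, the equation reads
\[
\partial_ty-\Delta y+f'(u)F(u)\frac{|\nabla y|^2}{y}=-1 ,
\]
and the coefficient $f'F$ lies between $0$ and $A$ when $u\ge s_1$. If this coefficient is
replaced by the constant $r+1$ and the right hand side by $0$, the equation is solved by the power
mean $\zeta=(e^{t\Delta}F(u_0)^{-r})^{-1/r}$. When $r+1>A$, the surplus in the coefficient allows
us simply to subtract $t$ from $\zeta$, as long as $t/\zeta$ is small. On the other side, the
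coefficient is nonnegative, so the gradient term can be dropped. For $u_0\ge s_1$ in the critical
case this gives
\begin{equation}\label{eq:two}
\big(e^{t\Delta}F(u_0)^{-r}\big)^{-1/r}-t\ \le\ F(u(t))\ \le\ e^{t\Delta}F(u_0)-t .
\end{equation}
The left inequality yields existence and the right one yields nonexistence. In the subcritical
case we multiply $\zeta$ by a function of $t$ instead of subtracting $t$. The construction of
solutions needs neither an auxiliary nonlinear problem nor an estimate of the Duhamel term. That
term is estimated once, to obtain \eqref{eq:IC} in all cases together.

Several ingredients are known. The truncation at $s_1$, the construction of supersolutions by a
change of unknown involving $F$, and Lemma~\ref{lem:growth} come from \cite{FI}. Applying the heat
semigroup to a convex function of the data, and the use of H\"older's inequality in the Duhamel
term, follow \cite{RS,IKS,GM,MS}. The time dependent factor in the subcritical case is Weissler's
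device~\cite{W2}. Changes of unknown based on $\int d\sigma/f$ are classical in blow-up theory
(see e.g.\ \cite{BCMR}), and we claim no novelty for the differential inequality satisfied by
$F(u)$. The right half of \eqref{eq:two} replaces the condition $F(e^{t\Delta}u_0)\ge t$ known for
convex $f$, and data of the form $F^{-1}(c|x|^2)$ appear, for such $f$, in \cite{FHIL}. What we
have not found in the literature is the supersolution $F^{-1}(\zeta-t)$, and the use of the right
half of \eqref{eq:two} to prove nonexistence without convexity.

Section~\ref{sec:2} collects elementary tools. Theorems~\ref{thm:ex} and \ref{thm:non} are proved
in Sections~\ref{sec:3} and \ref{sec:4}, respectively, and Section~\ref{sec:5} treats the example
$f(u)=e^{u^2}$.

\section{Preliminaries}\label{sec:2}

The facts in this section are standard, and we include their proofs for completeness. From
parabolic theory we use only the weak maximum principle in a ball and the following property of
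heat potentials (see \cite{Fr,LSU}). If $g$ is bounded and measurable, then
$v=\int_\tau^te^{(t-s)\Delta}g(s)\,ds$ is locally H\"older continuous. If $g$ is also locally
H\"older continuous, then $v\in C^{2,1}$ and $\partial_tv-\Delta v=g$ for $t>\tau$.

\begin{Lemma}\label{lem:heat}
Let $\varphi\in\Lul{1}$. Then, for $0<t\le\rho^2$,
\[
\|e^{t\Delta}\varphi\|_{\Lul{1}}\le\|\varphi\|_{\Lul{1}},\qquad
\|e^{t\Delta}\varphi\|_{\infty}\le C_Nt^{-N/2}\|\varphi\|_{\Lul{1}} .
\]
As $t\to0$, we have $e^{t\Delta}\varphi\to\varphi$ in $L^1_{loc}$, and
$t^{N/2}\|e^{t\Delta}\varphi\|_\infty\to0$ if $\varphi\in\cLul$.
\end{Lemma}

\begin{proof}
The first bound follows from Fubini's theorem. For the second, tile $\RN$ by cubes of diameter
$\sqrt t$, one of them centered at $x$. The integral of $|\varphi|$ over each cube is at most
$\|\varphi\|_{\Lul{1}}$, and the suprema of $e^{-|x-\cdot|^2/4t}$ over the cubes have a finite
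sum depending only on $N$.

The restriction of $\varphi$ to $B_{2R}(0)$ is integrable, so its heat flow converges in $L^1$.
On $B_R(0)$, the heat flow of the remainder is bounded by
$2^{N/2}e^{-R^2/8t}e^{2t\Delta}|\varphi|$, which tends to $0$ uniformly. Finally,
$\limsup_{t\to0}t^{N/2}\|e^{t\Delta}\varphi\|_\infty\le C_N\|\varphi-g\|_{\Lul{1}}$ for every
bounded $g$, which gives the last assertion.
\end{proof}

\begin{Lemma}\label{lem:comp}
Let $w\in C^{2,1}$ and $h\in C^1$ be nonnegative functions on $\RN\times(0,T)$ with
$\partial_tw-\Delta w\ge h$. If $w(\tau_k)\to w_0$ a.e.\ along a sequence $\tau_k\to0$, then
\[
w(t)\ge e^{t\Delta}w_0+\int_0^te^{(t-s)\Delta}h(s)\,ds\qquad\mbox{for } 0<t<T.
\]
\end{Lemma}

\begin{proof}
Let $0<\tau<T'<T$, and let $\chi\in C_c^\infty(\RN)$ with $0\le\chi\le1$. The function
\[
v(t):=e^{(t-\tau)\Delta}(\chi w(\tau))+\int_\tau^te^{(t-s)\Delta}(\chi h(s))\,ds
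\]
satisfies $\partial_tv-\Delta v\le h$ and $v(\tau)\le w(\tau)$, and it tends to $0$ as
$|x|\to\infty$, uniformly on $[\tau,T']$. Since $w\ge0$, the maximum principle on large balls
gives $w\ge v$. Let $\chi\uparrow1$, then let $\tau=\tau_k\to0$ and use Fatou's lemma.
\end{proof}

\begin{Proposition}\label{prop:iter}
Let $\overline u\in C^{2,1}(\RN\times(0,T))$ be nonnegative and bounded on $\RN\times[\tau,T)$ for
each $\tau>0$. Suppose that $\partial_t\overline u\ge\Delta\overline u+f(\overline u)$ and that
$\overline u(\tau_k)\to w_0\ge u_0$ a.e.\ along a sequence $\tau_k\to0$. Then there is a classical
solution $u\le\overline u$ such that
\begin{equation}\label{eq:mild}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}f(u(s))\,ds .
\end{equation}
\end{Proposition}

\begin{proof}
Denote the right hand side of \eqref{eq:mild} by $\Phi[u]$. The map $\Phi$ preserves order,
$\Phi[0]\ge0$, and $\Phi[\overline u]\le\overline u$ by Lemma~\ref{lem:comp}. Hence the iterates
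$\Phi^n[0]$ increase to a function $u\le\overline u$, and $u=\Phi[u]$ by monotone convergence.
For $t>\tau>0$ we have $u(t)=e^{(t-\tau)\Delta}u(\tau)+\int_\tau^te^{(t-s)\Delta}f(u(s))\,ds$,
with $u(\tau)$ and $f(u)$ bounded. So $u$ and $f(u)$ are locally H\"older continuous, and $u$ is
a classical solution.
\end{proof}

\begin{Lemma}\label{lem:growth}
Under \eqref{eq:A} we have $A\ge1$ and $f(s)\le CF(s)^{-A}$ for $s\ge s_1$. If $A>1$, then also
$s\le s_1+CF(s)^{1-A}$ for $s>0$.
\end{Lemma}

\begin{proof}
The bound for $f$ follows from $(fF^A)'=F^{A-1}(f'F-A)\le0$. Therefore, for $s\ge s_1$,
\[
s-s_1=\int_{F(s)}^{F(s_1)}f(F^{-1}(\sigma))\,d\sigma\le C\int_{F(s)}^{F(s_1)}\sigma^{-A}\,d\sigma .
\]
This gives the last assertion. It also gives $A\ge1$, since the left hand side is unbounded.
\end{proof}

Finally, let $w\in C^{2,1}$ be positive and put $y=F(w)$. Since $F'=-1/f$ and $F''=f'/f^2$, the
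chain rule gives the identity on which both theorems rest:
\begin{equation}\label{eq:key}
\partial_ty-\Delta y+f'(w)|\nabla y|^2+1=-\frac{\partial_tw-\Delta w-f(w)}{f(w)} .
\end{equation}

\section{Existence of a solution for problem \eqref{eq:P}}\label{sec:3}

\noindent{\bf Proof of Theorem~\ref{thm:ex}.}
Put
\[
\psi:=F(\max\{u_0,s_1\})^{-r},\qquad z(t):=e^{t\Delta}\psi,\qquad \zeta:=z^{-1/r}.
\]
Then $0<\zeta\le F(s_1)$, and the heat equation for $z=\zeta^{-r}$ becomes
\begin{equation}\label{eq:zeta}
\partial_t\zeta-\Delta\zeta=-(r+1)\frac{|\nabla\zeta|^2}{\zeta}.
\end{equation}
Let
\[
\beta:=\frac{N}{2r}\le1,\qquad
\mu(t):=\sup_{0<s\le t}s^\beta\|\zeta(s)^{-1}\|_\infty
=\sup_{0<s\le t}\big(s^{N/2}\|z(s)\|_\infty\big)^{1/r}.
\]
Since $\psi\le F(u_0)^{-r}+F(s_1)^{-r}$, Lemma~\ref{lem:heat} shows that
\begin{equation}\label{eq:mu}
\mu(t)\le K:=(C_*M)^{1/r}\quad\mbox{for } t\le\rho^2,
\qquad\mbox{and}\qquad \lim_{t\to0}\mu(t)=0\quad\mbox{in case (ii)},
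\end{equation}
where $C_*$ depends only on $N$. We shall find $T\le\rho^2$, $c>0$ and a smooth function $y$ on
$\RN\times(0,T)$ such that
\begin{equation}\label{eq:goal}
P[y]:=\partial_ty-\Delta y+A\frac{|\nabla y|^2}{y}\le-1,\qquad
c\,\zeta\le y\le\zeta,\qquad \lim_{t\to0}\frac{y}{\zeta}=1 .
\end{equation}

\medskip
\noindent\underline{\bf Subcritical case.}
Here $\beta<1$. Take
\[
y:=\theta(t)\zeta,\qquad \theta(t):=1-\frac{Kt^{1-\beta}}{1-\beta}.
\]
Define $T$ by \eqref{eq:T} with $\gamma:=\min\{1,\,C_*^{-1}((1-\beta)/2)^r\}$, so that
$\theta\ge1/2$ on $(0,T)$. By \eqref{eq:zeta}, \eqref{eq:mu} and $A\le r+1$,
\[
P[y]=-Kt^{-\beta}\zeta+\theta\,(A-r-1)\frac{|\nabla\zeta|^2}{\zeta}\le-1 .
\]
Thus \eqref{eq:goal} holds with $c=1/2$.

\medskip
\noindent\underline{\bf Critical case.}
Here $\beta=1$ and $c:=A/(r+1)<1$. Take
\[
y:=\zeta-t,
\]
and choose $T\le\rho^2$ with $\mu(T)\le1-c$. Since $t/\zeta\le\mu(t)$, we have $y\ge c\,\zeta$ on
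$(0,T)$ and $y/\zeta\to1$ as $t\to0$. By \eqref{eq:zeta},
\[
P[y]=-1+\Big(\frac{A}{y}-\frac{r+1}{\zeta}\Big)|\nabla\zeta|^2\le-1 .
\]
Thus \eqref{eq:goal} holds again.

\medskip
\noindent\underline{\bf Construction of the solution.}
In both cases put $\overline u:=F^{-1}(y)$. Since $y\le F(s_1)$, we have $\overline u\ge s_1$, and
so $f'(\overline u)\le A/y$ by \eqref{eq:A}. Hence \eqref{eq:key} and \eqref{eq:goal} give
\[
\partial_t\overline u\ge\Delta\overline u+f(\overline u).
\]
As $y\ge ct^\beta/K$, the function $\overline u$ is bounded away from $t=0$. By
Lemma~\ref{lem:heat}, $z(\tau_k)\to\psi$ a.e.\ along a sequence $\tau_k\to0$, and therefore
$\overline u(\tau_k)\to\max\{u_0,s_1\}$ a.e. Proposition~\ref{prop:iter} now provides a classical
solution $u\le\overline u$ satisfying \eqref{eq:mild}. In particular $e^{t\Delta}u_0$ is bounded
for $0<t<T$, so that $u_0\in\Lul{1}$.

\medskip
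\noindent\underline{\bf Convergence to the initial data.}
By Lemma~\ref{lem:growth} and \eqref{eq:goal}, we have
$f(u)\le f(\overline u)\le Cy^{-A}\le C\zeta^{-A}$. Put $\kappa:=\max\{A-r,0\}$. Then
$0\le\kappa\le1$ and $0<A-\kappa\le r$. Moreover $\beta\kappa<1$, because $\beta<1$ in case (i)
and $\kappa<1$ in case (ii). For $0<s<t<T$, H\"older's inequality gives
\[
e^{(t-s)\Delta}\zeta(s)^{-A}
\le\big(\mu(t)s^{-\beta}\big)^{\kappa}\,e^{(t-s)\Delta}z(s)^{\frac{A-\kappa}{r}}
\le\big(\mu(t)s^{-\beta}\big)^{\kappa}z(t)^{\frac{A-\kappa}{r}} .
\]
We also have $z(t)^{\frac{A-\kappa}{r}}\le(\mu(t)t^{-\beta})^{1-\kappa}z(t)^{\frac{A-1}{r}}$.
Integrating in $s$ and using \eqref{eq:mild}, we obtain
\begin{equation}\label{eq:rate}
0\le u(t)-e^{t\Delta}u_0\le\frac{C}{1-\beta\kappa}\,t^{1-\beta}\mu(t)\,z(t)^{\frac{A-1}{r}} .
\end{equation}
By \eqref{eq:mu}, $t^{1-\beta}\mu(t)\to0$ as $t\to0$ in both cases. If $A=1$, the last factor in
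\eqref{eq:rate} equals $1$. If $A>1$, it equals $z(t)^{1/p}$, whose $\Lul{p}$ norm is at most
$\|\psi\|_{\Lul{1}}^{1/p}$ by Lemma~\ref{lem:heat}. This proves \eqref{eq:IC}, and the proof of
Theorem~\ref{thm:ex} is complete.
\hfill\qed

\begin{Remark}\label{rem:dom}
In case (ii), the assumption $F(u_0)^{-r}\in\cLul$ was used only for \eqref{eq:mu}. It can
therefore be replaced by $F(u_0)^{-r}\le C(1+g)$ with a nonnegative $g\in\cLul$.
\end{Remark}

\section{Nonexistence of solutions for problem \eqref{eq:P}}\label{sec:4}

We first prove the right half of \eqref{eq:two}, assuming only \eqref{eq:f}.

\begin{Proposition}\label{prop:upper}
Let $u_0\ge s_0$ for a constant $s_0>0$, and let $u$ be a classical solution in $\RN\times(0,T)$
with $u(\tau_k)\to u_0$ a.e.\ along a sequence $\tau_k\to0$. Then
\[
0<F(u(t))\le e^{t\Delta}F(u_0)-t\qquad\mbox{for } 0<t<T.
\]
\end{Proposition}

\begin{proof}
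Lemma~\ref{lem:comp} with $w=u$ and $h=0$ gives $u\ge s_0$. Hence $w:=F(s_0)-F(u)$ is
nonnegative, and \eqref{eq:key} shows that
\[
\partial_tw-\Delta w=1+f'(u)|\nabla w|^2\ge1 .
\]
Lemma~\ref{lem:comp} with this $w$ and $h=1$ yields
$F(s_0)-F(u(t))\ge F(s_0)-e^{t\Delta}F(u_0)+t$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:non}.}
(i) The function $F(u_0)^{-r}=\max\{(2N)^r|x|^{-2r},F(1)^{-r}\}$ belongs to $\Lul{1}$ when
$0<r<N/2$. Suppose that a solution as in (i) exists. Since $u_0\ge1$ and
$F(u_0)\le|x|^2/(2N)$, Proposition~\ref{prop:upper} at $x=0$ gives
\[
0<F(u(0,t))\le\frac{1}{2N}\big(e^{t\Delta}|\cdot|^2\big)(0)-t=0,
\]
a contradiction.

(ii) By assumption, \eqref{eq:A} holds for some $A\in(1,1+N/2)$ and $s_1>0$.
Lemma~\ref{lem:growth} gives $u_0\le s_1+CF(u_0)^{-(A-1)}$, so $u_0\in\Lul{1}$ by (i). If a
classical solution satisfied \eqref{eq:IC} with $p\ge1$, then $u(t)\to u_0$ in $L^1_{loc}$ by
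Lemma~\ref{lem:heat}. It would then converge a.e.\ along a sequence, contrary to (i).
\hfill\qed

\section{Applications}\label{sec:5}

As an illustration, we recover the threshold found in \cite{FI} for $f(u)=e^{u^2}$.

\begin{Theorem}
Let $f(u)=e^{u^2}$, $\rho>0$, and write $g_r:=u_0^re^{ru_0^2}$.
\begin{itemize}
\item[\rm(i)] If $r>N/2$ and $g_r\in\Lul{1}$, or if $r=N/2$ and $g_r\in\cLul$, then there is a
local in time classical solution with $\|u(t)-e^{t\Delta}u_0\|_\infty\to0$ as $t\to0$.
\item[\rm(ii)] There is $u_0\ge0$ with $g_r\in\Lul{1}$ for all $r\in(0,N/2)$ for which no such
solution exists.
\end{itemize}
\end{Theorem}

\begin{proof}
We have $f'(s)F(s)\le e^{s^2}\int_s^\infty2\sigma e^{-\sigma^2}d\sigma=1$, and $f'(s)F(s)\to1$ as
$s\to\infty$ by l'H\^opital's rule. Consequently $2^rg_r\le F(u_0)^{-r}\le C(1+g_r)$.
Assertion~(i) follows from Theorem~\ref{thm:ex} with $A=1$ and Remark~\ref{rem:dom}, and
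assertion~(ii) follows from Theorem~\ref{thm:non}.
\end{proof}

\end{document}
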